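\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sb}{\overline{\mathcal S}^{\downarrow}}
\newcommand{\bs}{\bar{\mathbf s}}
\newcommand{\bnu}{\boldsymbol{\bar\nu}}
\newcommand{\bc}{\bar{\mathbf c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\veps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\hgt}{\mathrm{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{\textsc{Scaling limits of multi-type Markov Branching trees\\ with several time scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

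\begin{document}
\maketitle

\begin{abstract}
Haas and Stephenson obtained the scaling limits of Markov Branching trees with finitely many types in three regimes, called critical, solo and mixing. In each of them one time scale governs the splittings and one governs the type changes. We remove both restrictions. Every type may split on its own regularly varying scale, every ordered pair of types may have its own scale of type change, and no irreducibility is required. The order of magnitude of the height is then given by a spanning forest formula. As soon as its exponent is positive, the rescaled trees converge for the Gromov--Hausdorff--Prokhorov topology. The limit is a multi-type fragmentation tree whose types are classes of the original ones, and in which some classes may be crossed instantaneously.

We deduce this from a general theorem which allows countably many types and gives exponential tails for the height. That theorem contains the three known regimes and proves the convergence that Haas and Stephenson predicted in the intermediate regime. We apply it to trees with dormant individuals and to a reducible Galton--Watson tree with a phase transition.
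\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{multi-type Markov Branching} (MB) tree, each individual has an integer size and a type. It shares all or part of its size among its children and gives them types, according to a law that depends only on its own size and type. For a single type, Haas and Miermont \cite{HM12}, following \cite{HMPW08}, showed that if macroscopic splittings of an individual of size $n$ have probability about $n^{-\gamma}$, then the tree divided by $n^{\gamma}$ converges to a fragmentation tree in the sense of \cite{HM04}. Rizzolo \cite{Riz15} treated other notions of size. Dadoun \cite{Dad} and Bertoin, Curien and Riera \cite{BCR} allow sizes to grow, an individual being still described by one integer.

The multi-type model is due to Haas and Stephenson \cite{HS21}, and their two theorems are, to our knowledge, the most general ones available for it. (For conditioned multi-type Galton--Watson trees with a Brownian limit, see also \cite{ABBST}.) They take finitely many types, assume that all types split macroscopically with probability $O(n^{-\gamma})$, and rescale by $n^{\gamma}$. They then require one of three behaviours. In the critical regime, all types change with probability of order $n^{-\gamma}$. In the solo regime, all types change with probability $o(n^{-\gamma})$. In the mixing regime, type changes are governed by $n^{-\beta}Q$, for one exponent $\beta<\gamma$ and one irreducible matrix $Q$. They expect, but do not prove, that their first theorem extends to an intermediate regime in which only some of the types are dead ends.

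Our purpose is to show that no such trichotomy is needed. For finitely many types, our assumptions are roughly the following (see Section \ref{sec:results} for the exact ones):
\begin{itemize}
\item[(i)] the splitting law of each type has a scaling limit, on a regularly varying scale that may depend on the type;
\item[(ii)] the probability of each type change $i\to j$ is zero or regularly varying, on a scale that may depend on $(i,j)$, and all these scales can be compared with each other.
\end{itemize}
From these data we compute a regularly varying sequence $(a_n)$. If its index $\gamma$ is positive, the trees divided by $a_n$ converge. Three effects may be present in the same limit:
\begin{itemize}
\item[a)] types that communicate quickly merge into a \emph{class}, whose dislocation measure is an average;
\item[b)] the classes become the types of a multi-type fragmentation, which may be reducible;
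\item[c)] some classes split the mass but take no time, so that the corresponding parts of the tree are contracted to points.
\end{itemize}
The index $\gamma$ need not be the splitting exponent of any type.

The proofs in \cite{HS21} rest on limit theorems for bivariate Markov chains \cite{HS18}, one for each regime. We keep the general plan of marginals and tightness from \cite{Ald93,HM12,HS21}, but obtain both in another way. We give weight $1/a_m$ to each vertex of size $m$. This is a discrete inverse Lamperti transformation, as used for Markov chains in \cite{BK16,HS18}. After it, the limiting genealogy of finitely many sampled points is a Markov chain on a finite set. We prove convergence to this chain with a maximum principle and perturbed test functions in the manner of Kurtz \cite{Kur73}. The case of two sampled points then gives the height bounds.

The reduction of a finite Markov chain with several time scales to a chain on classes is classical. We borrow spanning forests from Freidlin and Wentzell \cite{FW}, the comparability assumption from \cite{BL11,BLR16,LX16}, and the use of resolvents from \cite{Kur73,LMS}. The additional difficulty here is that the types along a branch do not form a Markov chain. Their rates depend on the current size and are known only up to factors $1+o(1)$, which may amount to unbounded errors on the scale $a_n$. We absorb these errors with a convexity argument modelled on Doob's upcrossing inequality.

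\textbf{Organization of the paper.} Section \ref{sec:main} presents the discrete trees, the limit trees and the main results. Sections \ref{sec:app1} and \ref{sec:app2} contain the applications. Section \ref{sec:prelim} constructs the test functions, and Section \ref{sec:proofs} completes the proofs.

\section{Multi-type MB trees and their limits on several time scales}
\label{sec:main}

We write $[k]=\{1,\ldots,k\}$ and $\|\cdot\|$ for the supremum norm. Inequalities between vectors, strict or not, hold in every coordinate. A $\mathsf Q$-matrix has nonnegative off-diagonal entries and zero row sums. Measured trees are rooted, and their convergence refers to the Gromov--Hausdorff--Prokhorov (GHP) topology.

\subsection{The model}

Let $E$ be a finite or countable set of types. An individual of size $n\in\N$ and type $i\in E$ has a finite, possibly empty, list of children $(\Lambda_l,I_l)_{l\geq1}$. Their sizes are positive integers, ranked in nonincreasing order, with $\sum_l\Lambda_l\leq n$. The law of this list depends only on $(n,i)$, and individuals reproduce independently given their sizes and types. Under $\pr_{n,i}$ the root has size $n$ and type $i$. We call $T_n^{(i)}$ the family tree with its graph distance, and for the children of the root we set
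\[
S_l=\Lambda_l/n,\qquad S_0=1-\sum_{l\geq1}S_l,\qquad \bar S=(S_l,I_l)_{l\geq 1},
\]
with $S_l=0$ if there is no $l$-th child. Sums over $l$ always start at $l=1$. We assume throughout that
\begin{equation}\label{eq:finite}
\lim_{h\to\infty}\ \sup_{i\in E}\ \pr\big(\hgt(T_n^{(i)})>h\big)=0\qquad\text{for each }n,
\end{equation}
where $\hgt$ denotes the height. For finite $E$ this only says that the trees are a.s.\ finite.

Let $n_v$ be the size of a vertex $v$. As in \cite{HS21}, the probability measure $\mu_n^{(i)}$ gives $v$ the mass $n^{-1}(n_v-\sum_{v'\text{ child of }v}n_{v'})$. The subtree rooted at $v$ thus has mass $n_v/n$.

\textbf{Splitting rates and type change rates.} These are the numbers
\[
\rho_i(n)=\E_{n,i}[1-S_1],\qquad Q_n(i,j)=\E_{n,i}\Big[\sum_lS_l\one_{\{I_l=j\}}\Big]\quad(j\neq i).
\]
We complete $Q_n$ into a $\mathsf Q$-matrix, so that $Q_nw(i)=\E_{n,i}[\sum_lS_l(w(I_l)-w(i))]$.

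\subsection{Fragmentation trees with speeds}
\label{sec:limit}

\textbf{Typed mass partitions.} Let $\Sb_K$ be the set of lexicographically ranked sequences $\bs=(s_l,i_l)_{l\geq1}$ of nonnegative masses with sum at most $1$, each positive mass having a type in $[K]$. We use the compact topology of \cite{Ber08,HS21}: convergence means that, for each type, the ranked masses of that type converge coordinatewise. If the limit has total mass $1$, they then converge in $\ell^1$. Set
\[
\cG_K=\Big\{\bs\in\Sb_K:\ s_1<1,\ \sum_ls_l=1\Big\}.
\]
A measurable function $\Psi$ on $\Sb_K$ is \emph{admissible} if it is continuous at each point of $\cG_K$ and $|\Psi(\bs)|\leq C(1-s_1)$ for some $C$. If $\nu$ is carried by $\cG_K$, the weak convergence of finite measures $(1-s_1)\nu_n\to(1-s_1)\nu$ is equivalent to $\nu_n(\Psi)\to\nu(\Psi)$ for all admissible $\Psi$.

\textbf{Homogeneous fragmentations.} We write $(1,x)$ for the partition with one fragment, of mass $1$ and type $x$. We call $\bnu=(\bar\nu^{(x)})_{x\in[K]}$ a vector of \emph{dislocation measures} if each $\bar\nu^{(x)}$ is carried by $\{\sum_l s_l=1\}\setminus\{(1,x)\}$ and integrates $1-s_1\one_{\{i_1=x\}}$. Unlike \cite{HS21}, we allow $\bar\nu^{(x)}(s_1<1)=0$. Bertoin \cite{Ber08} associates with $\bnu$ a process $\Pi$ of typed partitions of $\N$, started from a single block; see also \cite[Section 5.2]{HS21}. We use two of its properties.
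\begin{itemize}
\item The restriction of $\Pi$ to a finite set is a Markov chain whose blocks evolve independently. At rate $\bar\nu^{(x)}(\mathrm d\bs)$, the elements of a block of type $x$ independently choose an index $l$ with probability $s_l$. Those that choose $l$ form a block of type $i_l$.
\item For each $t$, the block containing $j$ a.s.\ has an asymptotic frequency $X_j(t)>0$. Its type $J_j(t)$ is a Markov chain which jumps from $x$ to $y\neq x$ at rate $\int\sum_ls_l\one_{\{i_l=y\}}\bar\nu^{(x)}(\mathrm d\bs)$.
\end{itemize}

\textbf{The tree.} Let $\gamma>0$, and let $\bc\in[0,\infty)^K$ be a vector of \emph{speeds}. Let $D_{jl}$ be the time at which $\Pi$ separates $j$ and $l$, with $D_{jj}=\infty$, and set
\begin{equation}\label{eq:h}
h(j,l)=\int_0^{D_{jl}}\bar c_{J_j(t)}\,X_j(t)^{\gamma}\,\mathrm dt .
\end{equation}
Take segments $[0,h(j,j)]$, $j\leq k$, and glue the $j$-th and the $l$-th along $[0,h(j,l)]$. This gives a real tree $\cR_k$ rooted at $0$. Let $\eta_k$ be the empirical measure of the $k$ upper endpoints. We denote by $(\T^{(x)}_{\gamma,\bnu,\bc},\mu)$ the completion of $\bigcup_k\cR_k$ endowed with the limit in probability of $\eta_k$, where $x$ is the initial type. In the cases we meet, compactness and the existence of $\mu$ are proved in Section \ref{sec:GHP}.

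When all speeds equal $1$, this is the multi-type fragmentation tree $\T^{(x)}_{\gamma,\bnu}$ of Stephenson \cite{Ste18}; see \cite[Lemma 5.4]{HS21}. For $K=1$ we write $\T_{\gamma,\nu}$. When all speeds are positive, a time change shows that it is the fragmentation tree with dislocation measures $\bar\nu^{(x)}/\bar c_x$. A zero speed contracts the parts of the tree that have the corresponding type.

\subsection{Main results}
\label{sec:results}

\textbf{Finitely many types.} Call a finite family of nonnegative sequences \emph{regular} if each member is either eventually zero or regularly varying, and every product of integer powers of the regularly varying members has a limit in $[0,\infty]$. For instance, any sequences equivalent to multiples of $n^{-\beta}(\log n)^{\beta'}$, with arbitrary exponents, form a regular family.

For $E=[\kappa]$, define
\begin{equation}\label{eq:an}
t_n=\big(\diag(\rho(n))-Q_n\big)^{-1}\one,\qquad a_n=\max_{i\in E}t_n(i).
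\end{equation}
Thus $t_n(i)$ is the mean lifetime of the Markov chain with generator $Q_n$, started at $i$ and killed at rate $\rho_j(n)$ when at $j$. We will see that it is finite by \eqref{eq:finite}.

\begin{thm}\label{thm:finite}
Let $E=[\kappa]$ and assume that:
\begin{itemize}
\item[\emph{(R1)}] the $\kappa^2$ sequences $\rho_i(n)$ and $Q_n(i,j)$, $i\neq j$, form a regular family;
\item[\emph{(R2)}] if $\rho_i$ is not eventually zero, there is a measure $\bar\nu^{(i)}$ carried by $\cG_\kappa$ such that
\[
\rho_i(n)^{-1}(1-s_1)\,\pr_{n,i}(\bar S\in\mathrm d\bs)\underset{n\to\infty}\longrightarrow(1-s_1)\,\bar\nu^{(i)}(\mathrm d\bs)\qquad\text{weakly}.
\]
\end{itemize}
Then $(a_n)$ is regularly varying, with an index $\gamma\geq0$. If $\gamma>0$, there are $K\leq\kappa$, a stochastic $\kappa\times K$ matrix $\Phi$, dislocation measures $\bnu_*$ on $\Sb_K$ and speeds $\bc\in[0,1]^K$ such that, for all $i\in E$,
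\begin{equation}\label{eq:cv}
\big(a_n^{-1}\cdot T_n^{(i)},\mu_n^{(i)}\big)\overset{(d)}{\underset{n\to\infty}\longrightarrow}\big(\T^{(Y)}_{\gamma,\bnu_*,\bc},\mu\big),
\end{equation}
where the initial type $Y$ has law $\Phi(i,\cdot)$. The limit is a.s.\ a single point if and only if $t_n(i)/a_n\to0$. In particular it is nondegenerate for at least one $i$.
\end{thm}

The parameters of the limit are given by \eqref{eq:nustar}, \eqref{eq:resolvent} and \eqref{eq:choice} below. The index is easy to compute. Let $-\gamma_i$ and $-\beta_{ij}$ be the indices of $\rho_i(n)$ and $Q_n(i,j)$, with $\gamma_i$ or $\beta_{ij}$ equal to $+\infty$ for a sequence that is eventually zero. On $[\kappa]\cup\{\partial\}$, give the edge $i\to j$ the cost $\beta_{ij}$ and the edge $i\to\partial$ the cost $\gamma_i$. Then
\begin{equation}\label{eq:gamma}
\gamma=m_1-m_2,
\end{equation}
where $m_r$ is the least cost of a spanning forest made of $r$ trees directed towards their roots, one root being $\partial$.

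We do not treat the case $\gamma=0$, nor do we look for a finer scaling when $t_n(i)=o(a_n)$. As in \cite{HS21}, the limiting measures have neither erosion nor dust.

\textbf{A general theorem.} Now let $E$ be finite or countable, and let $(a_n)$ be any positive sequence which is regularly varying with index $\gamma>0$. Suppose we are given:
\begin{itemize}
\item a time unit $b_i(n)>0$ for each type, with which we set $L_n(i,j)=b_i(n)Q_n(i,j)$;
\item stochastic matrices $\Phi$ on $E\times[K]$ and $\chi$ on $[K]\times E$ with $\chi\Phi=I$, and a $\mathsf Q$-matrix $\bar L$ on $[K]$.
\end{itemize}
The elements of $[K]$ are called classes. One should think of $\Phi(i,\cdot)$ as the law of the class reached at once from type $i$, and of $\chi(x,\cdot)$ as the equilibrium of the types in class $x$. Let $\hat S\in\Sb_K$ be obtained from $\bar S$ by replacing each $I_l$, independently, by a class with law $\Phi(I_l,\cdot)$, and reranking. For $f\in\R^K$ and $\eta>0$, an \emph{$\eta$-lift} of $f$ is a sequence of functions $w_n:E\to\R$ such that
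\begin{equation}\label{eq:lift}
\|w_n-\Phi f\|\leq\eta\quad\text{and}\quad\|w_m-w_n\|\leq\eta\log(n/m)\qquad\text{for all }1\leq m\leq n.
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item[(A1)] $b_i(n)/a_n\to c_i$ uniformly in $i$, for a bounded function $c:E\to[0,\infty)$.
\item[(A2)] There are measures $\hat\nu^{(i)}$ carried by $\cG_K$, with $\sup_i\hat\nu^{(i)}(1-s_1)<\infty$, such that for each admissible $\Psi$ we have $b_i(n)\E_{n,i}[\Psi(\hat S)]\to\hat\nu^{(i)}(\Psi)$ uniformly in $i$.
\item[(A3)] If $f\in\R^K$ and a bounded $g:E\to\R$ satisfy $\bar Lf+\chi g<0$, then for each $\eta>0$ there is an $\eta$-lift of $f$ with $L_nw_n+g\leq0$ for all large $n$.
\item[(A4)] From each class, the chain with generator $\bar L$ can reach a class $y$ with $\sum_i\chi(y,i)\hat\nu^{(i)}\neq0$.
\end{itemize}
In (A3) it is enough to check \eqref{eq:lift} for $n\geq m\geq n_0$, since one may then put $w_m=w_{n_0}$ for $m<n_0$. If $E=[K]$, $\Phi=\chi=I$ and $L_n\to\bar L$, then (A3) holds with $w_n=f$. Finally, set $\bc=\chi c$ and
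\begin{equation}\label{eq:nustar}
\begin{gathered}
\bar\nu_*^{(x)}=\sum_{i\in E}\chi(x,i)\hat\nu^{(i)}+\sum_{y\neq x}\theta_{xy}\,\delta_{(1,y)},\\
\text{where}\quad\theta_{xy}=\bar L(x,y)-\sum_{i\in E}\chi(x,i)\int\sum_ls_l\one_{\{i_l=y\}}\,\hat\nu^{(i)}(\mathrm d\bs).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:general}
Assume \emph{(A1)--(A4)}. Then the $\theta_{xy}$ are nonnegative, $\bnu_*$ is a vector of dislocation measures, and \eqref{eq:cv} holds for all $i\in E$. Moreover, there is $C<\infty$ such that
\begin{equation}\label{eq:tail}
\pr\big(\hgt(T_n^{(i)})>za_n\big)\leq Ce^{-z/C}\qquad\text{for all }n\in\N,\ i\in E,\ z\geq0.
\end{equation}
\end{thm}

The bound \eqref{eq:tail} strengthens the polynomial moment bounds of \cite[Proposition 5.5]{HS21}. We now recover and extend the two theorems of that paper.

\textbf{Critical, solo and intermediate regimes.}

\begin{cor}\label{cor:critical}
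Let $E=[\kappa]$, and let $\bnu$ be dislocation measures on $\Sb_\kappa$ for which the chain $J_1$ can reach, from each type, a type $j$ with $\bar\nu^{(j)}(s_1<1)>0$. Assume that $a_n\E_{n,i}[\Psi(\bar S)]\to\bar\nu^{(i)}(\Psi)$ for each $i$ and each measurable $\Psi$ that is $O(1-s_1\one_{\{i_1=i\}})$ and continuous at all partitions of total mass $1$. Then $(a_n^{-1}\cdot T_n^{(i)},\mu_n^{(i)})$ converges in distribution to $(\T^{(i)}_{\gamma,\bnu},\mu)$.
\end{cor}

\begin{proof}
Take $b_i(n)=a_n$ and $\Phi=\chi=I$, and let $\hat\nu^{(i)}$ be the restriction of $\bar\nu^{(i)}$ to $\{s_1<1\}$. The functions $\Psi=\sum_ls_l\one_{\{i_l=j\}}$, $j\neq i$, show that $L_n$ converges to the generator of $J_1$. So (A1)--(A4) hold, and $\bnu_*=\bnu$.
\end{proof}

The convergence assumption is that of \cite[Theorem 2.2]{HS21}, in the form in which it is used there. (The two forms can differ only if $\bar\nu^{(i)}$ charges ties for the largest mass between different types, where the weight $1-s_1\one_{\{i_1=i\}}$ is discontinuous.) That theorem also requires that either all types or no type can produce other types. Corollary \ref{cor:critical} removes this requirement, as predicted in \cite[Section 2.3]{HS21}. The mixed situation arises, for instance, in the growth model of \cite[Section 3]{HS21} when the bricks are stars and the initial tree is not a single edge.

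\textbf{Mixing regime.}

\begin{cor}\label{cor:mixing}
Let $E$ be finite or countable. Assume \emph{(A2)} with $K=1$ and $b_i(n)=a_n$, so that types are forgotten, and call $\nu^{(i)}$ the limiting measures. Let $(d_n)$ be regularly varying with $d_n/a_n\to0$, and assume that $\|d_nQ_nw-Qw\|\to0$ for all bounded $w$, where $Q$ is a bounded $\mathsf Q$-matrix. Assume that there is a probability $\chi$ on $E$ such that $Q\varphi=\chi g-g$ has a bounded solution $\varphi$ for each bounded $g$. If $\nu=\sum_i\chi(i)\nu^{(i)}$ is not zero, then $(a_n^{-1}\cdot T_n^{(i)},\mu_n^{(i)})$ converges in distribution to $(\T_{\gamma,\nu},\mu)$.
\end{cor}

We use here and later the following form of the smooth variation theorem \cite[Sections 1.8 and 1.9]{BGT}. A regularly varying sequence with index $\beta$ is equivalent to $(r(n))$ for a positive $C^1$ function $r$ with $zr'(z)/r(z)\to\beta$. We call $r$ a \emph{smooth version} of the sequence.

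\begin{proof}
Only (A3) needs checking, with $\bar L=0$. Let $\chi g<0$, let $r$ be a smooth version of $d_n/a_n$, and put $w_n=f+r(n)\varphi$. Since $r(z)\to0$ and $zr'(z)\to0$, \eqref{eq:lift} holds for large $m$. Moreover $L_nw_n+g\to Q\varphi+g=\chi g<0$ uniformly.
\end{proof}

The condition on $Q$ holds if $E$ is finite and $Q$ is irreducible, and more generally if $Q$ is uniformly ergodic. Since $|Q_n(i,j)-\pr_{n,i}(I_1=j)|\leq\rho_i(n)$ for $j\neq i$, the choice $a_n=n^\gamma$, $d_n=n^\beta$ gives \cite[Theorem 2.3]{HS21}.

\section{Application 1: Trees with dormant individuals}
\label{sec:app1}

Start from a monotype splitting rule for which $n^{\gamma_0}\E_n[\Psi(\bar S)]\to\nu(\Psi)$ for all admissible $\Psi$, where $\gamma_0\geq0$ and $\nu$ is a nonzero dislocation measure. Let $\beta_2>0$ and $\beta_1>\max(\beta_2,\gamma_0)$. Individuals of size $1$ have no children. Those of size $n\geq2$ reproduce as follows.
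\begin{itemize}
\item A dormant individual (type $1$) has one child, of size $n$, which is active with probability $n^{-\beta_1}$ and dormant otherwise.
\item An active individual (type $2$) has one dormant child of size $n$ with probability $n^{-\beta_2}$. Otherwise it follows the monotype rule, and its children are active.
\end{itemize}
Formula \eqref{eq:gamma} gives $\gamma=\beta_1+\gamma_0-\min(\beta_2,\gamma_0)$. Active individuals split with probability much larger than $n^{-\gamma}$, which \cite{HS21} excludes.

\begin{prop}
The measured trees $(n^{-\gamma}\cdot T_n^{(1)},\mu_n^{(1)})$ converge in distribution.
\begin{itemize}
\item[\emph{(i)}] If $\beta_2<\gamma_0$, the limit is $\T_{\gamma,\nu}$, with $\gamma=\gamma_0+\beta_1-\beta_2$.
\item[\emph{(ii)}] If $\beta_2=\gamma_0$, the limit is $\T^{(1)}_{\beta_1,\bnu,(1,0)}$. Here $\bar\nu^{(1)}=\delta_{(1,2)}$ and $\bar\nu^{(2)}=\nu+\delta_{(1,1)}$, the fragments under $\nu$ having type $2$.
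\item[\emph{(iii)}] If $\beta_2>\gamma_0$, the limit is a segment of standard exponential length, with all the mass at its tip.
\end{itemize}
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:general} with $a_n=b_1(n)=n^\gamma$ and $b_2(n)=n^{\gamma_0}$. Then $c=(1,0)$, $\hat\nu^{(1)}=0$ and $\hat\nu^{(2)}=\nu$. Also $L_n(1,2)=n^{\gamma-\beta_1}$ and $L_n(2,1)=n^{\gamma_0-\beta_2}$.

In case (i) these two rates are equal and tend to infinity. Proposition \ref{prop:A3} below gives (A3) with $K=1$ and $\chi=(1/2,1/2)$. The limit has dislocation measure $\nu/2$ and speed $1/2$, so it is $\T_{\gamma,\nu}$. In the other two cases $L_n$ converges and we take $\Phi=\chi=I$. In case (iii) the limit leaves type $1$ at rate $1$ and never returns to it, and everything that follows is contracted.
\end{proof}

In case (i), dormancy changes the index of self-similarity but not the dislocation measure. In case (ii), a whole cascade of splittings is contracted to a single branchpoint.

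\section{Application 2: A reducible Galton--Watson tree}
\label{sec:app2}

Fix $\alpha\in(1,2]$. An individual of type $1$ has either two children of type $1$ or one child of type $2$, each with probability $1/2$. An individual of type $2$ has only children of type $2$, and their number has generating function $z+(1-z)^\alpha/\alpha$. Let $T_n^{(i)}$ be the tree started from type $i$ and conditioned to have $n$ leaves. It is an MB tree, the size of a vertex being the number of leaves in its subtree, and $\mu_n^{(i)}$ is uniform on the leaves.

Put $\theta=1/(2\alpha)$ and $C_\theta=\theta/\Gamma(1-\theta)$. Let $\nu'$ be the measure on partitions $(s,1-s)$, with both fragments of type $1$, that has density $C_\theta(s(1-s))^{-1-\theta}$ on $(1/2,1)$. Let $\nu_\alpha$ be the dislocation measure of the $\alpha$-stable tree, with all fragments of type $2$. We use three known facts (see \cite[Section 3.3]{DLG02} and \cite{Mie03,HMPW08}). The tree $T_n^{(2)}$ is the shape of the subtree of the stable tree spanned by $n$ sampled leaves. Its first split is therefore obtained by sampling $n$ points from a partition with ``law'' $\nu_\alpha$, conditionally on their not all falling in one fragment. The normalising constant $Z_n=\int(1-\sum_ls_l^n)\,\mathrm d\nu_\alpha$ is equivalent to a multiple of $n^{1-1/\alpha}$. We scale $\nu_\alpha$ so that $Z_n\sim n^{1-1/\alpha}$, and set
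\[
\bar\nu^{(1)}=\nu'+\frac{\Gamma(1-\theta)}{\Gamma(1-2\theta)}\,\delta_{(1,2)},\qquad\bar\nu^{(2)}=\nu_\alpha .
\]

\begin{prop}
Let $\gamma=\max(1/(2\alpha),1-1/\alpha)$. Then $(n^{-\gamma}\cdot T_n^{(1)},\mu_n^{(1)})$ converges in distribution to $(\T^{(1)}_{\gamma,\bnu,\bc},\mu)$, where $\bc=(1,0)$ if $\alpha<3/2$, $\bc=(1,1)$ if $\alpha=3/2$, and $\bc=(0,1)$ if $\alpha>3/2$.
\end{prop}

\begin{proof}
The generating functions $f_i$ of the number of leaves satisfy $(1-f_2)^\alpha=1-z$ and $(1-f_1)^2=1-f_2$. So the number of leaves has law $p_\theta$ for type $1$ and $p_{2\theta}$ for type $2$, where $p_\theta(n)=[z^n](1-(1-z)^\theta)\sim C_\theta n^{-1-\theta}$. For admissible $\Psi$, a Riemann sum (dominated because $\theta<1$) gives
\[
n^\theta\,\E_{n,1}[\Psi(\bar S)]=n^\theta\sum_{m=1}^{n-1}\frac{p_\theta(m)p_\theta(n-m)}{2p_\theta(n)}\,\Psi\Big(\Big(\frac mn,1-\frac mn\Big)^{\downarrow}\Big)\longrightarrow\nu'(\Psi).
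\]
Moreover $n^\theta Q_n(1,2)=n^\theta p_{2\theta}(n)/(2p_\theta(n))\to\Gamma(1-\theta)/\Gamma(1-2\theta)$.

For type $2$, $Z_n\E_{n,2}[\Psi(\bar S)]$ is the $\nu_\alpha$-integral of the mean of $\Psi$ at the empirical frequencies of $n$ points sampled from $\bs$. The largest empirical frequency has mean at least $s_1$, so the integrand is $O(1-s_1)$. By the law of large numbers the integral tends to $\nu_\alpha(\Psi)$.

Theorem \ref{thm:general} now applies with $a_n=n^\gamma$, $b_1(n)=n^\theta$, $b_2(n)=n^{1-1/\alpha}$ and $\Phi=\chi=I$.
\end{proof}

For $\alpha<3/2$ the limiting measure is purely atomic. For $\alpha=3/2$ we are in the intermediate regime. For $\alpha>3/2$ the limit consists of stable trees glued at their roots. Limits of this last kind were obtained by other methods by Stufler \cite{Stu} for the closely related supertrees, for which he also describes other phases. None of the three cases falls under the theorems of \cite{HS21}.

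\section{Scaling limits on several time scales: preliminary work}
\label{sec:prelim}

Section \ref{sec:avg} shows that (A3) is automatic for regular rates. Section \ref{sec:test} turns the lifts of (A3) into test functions for a group of sampled points, and Section \ref{sec:disloc} identifies the limiting rates.

\subsection{Averaging finitely many types}
\label{sec:avg}

\textbf{The forest formula.} We use the following case of the matrix-tree theorem \cite{Cha82}; see also \cite[Chapter 6]{FW}. Let $Q$ be a $\mathsf Q$-matrix on a finite set $E$ and let $\rho\in[0,\infty)^E$. On $E\cup\{\partial\}$, give $i\to j$ the weight $Q(i,j)$ and $i\to\partial$ the weight $\rho_i$. The weight of a forest is the product of the weights of its edges, which are directed towards the roots. Let $W$ be the total weight of the spanning trees rooted at $\partial$. Let $W_{ij}$ be the total weight of the spanning forests with the two roots $j$ and $\partial$ in which $i$ belongs to the tree of $j$. If $W>0$, then
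\begin{equation}\label{eq:forest}
(\diag(\rho)-Q)^{-1}(i,j)=W_{ij}/W .
\end{equation}

\begin{prop}\label{prop:A3}
Let $E=[\kappa]$, and assume that the $L_n(i,j)$, $i\neq j$, form a regular family. Then there are $K\leq\kappa$, stochastic matrices $\Phi,\chi$ with $\chi\Phi=I$, and a $\mathsf Q$-matrix $\bar L$ such that
\begin{equation}\label{eq:resolvent}
(\lambda-L_n)^{-1}\underset{n\to\infty}\longrightarrow\Phi(\lambda-\bar L)^{-1}\chi\qquad\text{for all }\lambda>0,
\end{equation}
and \emph{(A3)} holds for these matrices.
\end{prop}

\begin{proof}
\emph{Convergence of the resolvents.} Let $\tilde L(z)$ be the $\mathsf Q$-matrix whose off-diagonal entries are smooth versions of the $L_n(i,j)$, or $0$ for those that are eventually zero. Let $F$ range over the rooted spanning forests of $E$ with nonzero weight $\omega_F(z)$ under $\tilde L(z)$. The forest without edges has weight $1$. Write $|F|$ for the number of roots and $p_F=\omega_F/\sum_{F'}\omega_{F'}$. By \eqref{eq:forest} with $\rho\equiv\lambda$,
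\begin{equation}\label{eq:forest2}
\lambda(\lambda-\tilde L(z))^{-1}(i,j)=\frac{\sum_F\lambda^{|F|}p_F(z)\one_{\{j\text{ is the root of }i\text{ in }F\}}}{\sum_F\lambda^{|F|}p_F(z)}.
\end{equation}
By regularity each $p_F(z)$ converges as $z\to\infty$. Hence $(\lambda-\tilde L(z))^{-1}$ has a limit $R_\lambda$, and the same formula shows that $(\lambda-L_n)^{-1}\to R_\lambda$. Next,
\[
zp_F'(z)=\sum_{F'}p_F(z)p_{F'}(z)\Big(\frac{z\omega_F'(z)}{\omega_F(z)}-\frac{z\omega_{F'}'(z)}{\omega_{F'}(z)}\Big).
\]
The bracket tends to the difference of the indices of $\omega_F$ and $\omega_{F'}$. If this difference is not zero, then $p_Fp_{F'}\to0$. So $zp_F'(z)\to0$, and
\begin{equation}\label{eq:slow}
z\frac{\mathrm d}{\mathrm dz}(I-\tilde L(z))^{-1}\underset{z\to\infty}\longrightarrow0 .
\end{equation}

\emph{The classes.} The matrices $\lambda R_\lambda$ are stochastic and rational in $\lambda$, so they have a stochastic limit $P$ as $\lambda\to\infty$. The resolvent identity $R_\lambda-R_{\lambda'}=(\lambda'-\lambda)R_\lambda R_{\lambda'}$ passes to the limit. It gives $R_\lambda=PR_\lambda=R_\lambda P$, and then $P^2=P$. Let $\chi(x,\cdot)$, $x\in[K]$, be the invariant laws of the recurrent classes of $P$, and let $\Phi(i,x)$ be the absorption probabilities. Then $\chi\Phi=I$ and $P=\lim_m P^m=\Phi\chi$.

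Put $\bar R_\lambda=\chi R_\lambda\Phi$, so that $R_\lambda=\Phi\bar R_\lambda\chi$. The $\bar R_\lambda$ satisfy the resolvent identity and $\lambda\bar R_\lambda\to I$. They are therefore invertible, and $\bar L=\lambda-\bar R_\lambda^{-1}$ does not depend on $\lambda$. Since $\lambda\bar R_\lambda$ is stochastic, $\bar L=\lim_{\lambda\to\infty}\lambda(\lambda\bar R_\lambda-I)$ is a $\mathsf Q$-matrix. This proves \eqref{eq:resolvent}.

\emph{A lift for the smooth rates.} Let $\bar Lf+\chi g<0$ and put $g'=g-\Phi(\bar Lf+\chi g)$. Then $\chi g'=-\bar Lf$, and $g'\geq g+\delta$ for some $\delta>0$. Define
\[
v_n=(I-\tilde L(n))^{-1}(\Phi f+g').
\]
We have $v_n\to\Phi(I-\bar L)^{-1}(f-\bar Lf)=\Phi f$, and so $\tilde L(n)v_n=v_n-\Phi f-g'\to-g'$. By \eqref{eq:slow}, $\|v_m-v_n\|\leq o(1)\log(n/m)$ as $m\to\infty$, uniformly in $n\geq m$.

\emph{Back to the true rates.} For large $n$ and $i\neq j$, we have $|\tilde L(n)(i,j)-L_n(i,j)|\leq\veps_nL_n(i,j)$ with $\veps_n\to0$. Thus
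\begin{equation}\label{eq:D}
|L_nv_n-\tilde L(n)v_n|\leq\veps_n\Delta_n,\qquad\text{where }\Delta_n(i)=\sum_{j\neq i}L_n(i,j)\,|v_n(j)-v_n(i)| .
\end{equation}
The term $\Delta_n$ may be unbounded. To compensate for it, let $V_n(i)=\sum_{e\in E}|v_n(i)-v_n(e)|$. In $L_nV_n(i)$, the index $e=i$ contributes exactly $\Delta_n(i)$. By convexity of $|\cdot-v_n(e)|$, each other index contributes at least $-|L_nv_n(i)|$. With $C=\sup_n\|\tilde L(n)v_n\|$, we get from \eqref{eq:D}
\[
L_nV_n\geq(1-\kappa\veps_n)\Delta_n-\kappa C .
\]
For $\zeta>0$, the function $w_n=v_n-\zeta V_n$ therefore satisfies
\[
L_nw_n+g\leq-\delta+o(1)+\zeta\kappa C-\big(\zeta(1-\kappa\veps_n)-\veps_n\big)\Delta_n .
\]
If $\zeta\kappa C<\delta$, the right-hand side is negative for large $n$. Finally $\|V_n\|\leq2\kappa\|v_n\|$ and $\|V_m-V_n\|\leq2\kappa\|v_m-v_n\|$. So for small $\zeta$, \eqref{eq:lift} holds for all large $m$.
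\end{proof}

\subsection{Test functions for a group of sampled points}
\label{sec:test}

From here to the end of Section \ref{sec:GHP} we assume (A1)--(A4). Replacing $(a_n)$ by an equivalent sequence, we may also assume that it is nondecreasing.

Fix $k\geq2$ and $\lambda\geq0$. For a bounded function $w:(n,i)\mapsto w_n(i)$, define
\begin{align*}
\mathsf Gw(n,i)&=b_i(n)\Big(\E_{n,i}\Big[\sum_lS_l^k\,w_{\Lambda_l}(I_l)\Big]-e^{\lambda/a_n}w_n(i)\Big),\\
\mathsf G^\circ w(n,i)&=b_i(n)\Big(\E_{n,i}\Big[\sum_lS_l^k\,w_n(I_l)\Big]-e^{\lambda/a_n}w_n(i)\Big).
\end{align*}
Their common limit will be the $K\times K$ matrix
\[
G_{k,\lambda}=\bar L-\chi A_k-\lambda\,\diag(\bc),\qquad\text{where }A_k(i,y)=\int\sum_l(s_l-s_l^k)\one_{\{i_l=y\}}\,\hat\nu^{(i)}(\mathrm d\bs).
\]
The integrand is admissible, because $\sum_l(s_l-s_l^k)\leq k(1-s_1)$. In particular $A_k$ is bounded.

\begin{lem}\label{lem:super}
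Let $f\in\R^K$ and let $g:E\to\R$ be bounded, with $G_{k,\lambda}f+\chi g<0$. For each $\eta>0$ there is an $\eta$-lift $w$ of $f$ such that $\mathsf Gw(n,\cdot)+g\leq0$ and $\mathsf G^\circ w(n,\cdot)+g\leq0$ for all large $n$.
\end{lem}

\begin{proof}
Let $w$ be any $\eta$-lift of $f$. The estimates below hold for large $n$, uniformly in $i$, and the constants in $O(\eta)$ do not depend on $w$ or $\eta$. By (A2), $b_i(n)\rho_i(n)=O(1)$. Since
\[
\sum_lS_l^k\log(1/S_l)\leq\sum_lS_l(1-S_l)\leq2(1-S_1),
\]
the second bound in \eqref{eq:lift} gives $\mathsf Gw-\mathsf G^\circ w=O(\eta)$. Next, we have the identity
\[
\mathsf G^\circ w(n,i)=L_nw_n(i)-b_i(n)\E_{n,i}\Big[\sum_l(S_l-S_l^k)w_n(I_l)\Big]-b_i(n)\big(\E_{n,i}[S_0]+e^{\lambda/a_n}-1\big)w_n(i).
\]
Replacing $w_n$ by $\Phi f$ in the last two terms costs $O(\eta)$. By (A2), the first of them then converges to $A_kf(i)$. The function $1-\sum_ls_l$ is admissible and vanishes on $\cG_K$, so $b_i(n)\E_{n,i}[S_0]\to0$. By (A1), $b_i(n)(e^{\lambda/a_n}-1)\to\lambda c_i$. Hence $\mathsf Gw(n,\cdot)$ and $\mathsf G^\circ w(n,\cdot)$ are both equal to
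\[
L_nw_n-A_kf-\lambda c\,\Phi f+O(\eta)+o(1).
\]
Since $\chi\Phi=I$, the law $\chi(x,\cdot)$ only charges types $i$ with $\Phi(i,x)=1$. Therefore $\chi(c\,\Phi f)=\diag(\bc)f$. Choose $\delta>0$ with $G_{k,\lambda}f+\chi g+\delta<0$. We may then apply (A3) to $f$ and $g+\delta-A_kf-\lambda c\,\Phi f$. Decreasing $\eta$ until the error $O(\eta)$ is below $\delta/2$ gives the result.
\end{proof}

\subsection{The limiting dislocation measures}
\label{sec:disloc}

\begin{lem}\label{lem:rates}
The $\theta_{xy}$ are nonnegative and $\bnu_*$ is a vector of dislocation measures. In the associated fragmentation, $J_1$ has generator $\bar L$. For a set $B$ of $k\geq2$ integers, the type of the block containing $B$, killed when $B$ is split, has generator $G_{k,0}$ and is a.s.\ killed. In particular $G_{k,\lambda}$ is invertible for all $\lambda\geq0$.
\end{lem}

\begin{proof}
Write $G=G_{k,0}$. We first show that if $t>0$ and $(t-G)f>0$, then $f\geq0$. Choose $\delta>0$ with $Gf-tf+\delta<0$, and apply Lemma \ref{lem:super} with $\lambda=0$, $g=\delta-t\Phi f$ and $\eta<\delta/t$. For a fixed large $n$ we get $\mathsf G^\circ w(n,\cdot)\leq tw_n$, that is,
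\[
w_n(i)\geq\frac{b_i(n)}{b_i(n)+t}\,\E_{n,i}\Big[\sum_lS_l^kw_n(I_l)\Big].
\]
By (A1) the prefactor is bounded away from $1$, and $\sum_lS_l^k\leq1$. So $\inf_iw_n(i)$ cannot be negative. Thus $f=\chi\Phi f\geq-\eta$, and $\eta$ is arbitrarily small.

It follows that $(t-G)^{-1}$ has nonnegative entries for large $t$. For $x\neq y$, this gives
\[
\bar L(x,y)-\chi A_k(x,y)=G(x,y)=\lim_{t\to\infty}t^2(t-G)^{-1}(x,y)\geq0 .
\]
Letting $k\to\infty$, we obtain $\theta_{xy}\geq0$ by monotone convergence. By \eqref{eq:nustar} we then have $\int\sum_ls_l\one_{\{i_l=y\}}\,\mathrm d\bar\nu_*^{(x)}=\bar L(x,y)$ for $y\neq x$. Together with $\bar\nu_*^{(x)}(1-s_1)<\infty$, this gives the integrability required of a dislocation measure. It also identifies the generator of $J_1$.

The set $B$ moves as a whole from $x$ to $y\neq x$ at rate $\int\sum_ls_l^k\one_{\{i_l=y\}}\,\mathrm d\bar\nu_*^{(x)}=G(x,y)$, which is positive exactly when $\bar L(x,y)$ is. It is split at rate $\int(1-\sum_ls_l^k)\,\mathrm d\bar\nu_*^{(x)}=-\sum_yG(x,y)$. By (A4), a class where this rate is positive can be reached from every class. The remaining claims follow.
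\end{proof}

\section{Scaling limits on several time scales: proofs of Theorems \ref{thm:finite} and \ref{thm:general}}
\label{sec:proofs}

Theorem \ref{thm:general} is proved in Sections \ref{sec:lengths} to \ref{sec:GHP}, and Theorem \ref{thm:finite} is deduced in Section \ref{sec:end}. We write $\Pi$ for the homogeneous fragmentation with dislocation measures $\bnu_*$.

\subsection{Convergence of the weighted lengths}
\label{sec:lengths}

Given $T_n^{(i)}$, let $U_1,U_2,\ldots$ be independent vertices with law $\mu_n^{(i)}$, which we call \emph{marks}. Let $M_v$ be the set of $j$ such that $U_j$ is in the subtree rooted at $v$. For finite sets $B'\subseteq B\subset\N$ with $\#B'\geq2$, define
\[
\ell^B_{B'}=\sum_{v:\,M_v\cap B=B'}\frac1{a_{n_v}},\qquad
\bar\ell^B_{B'}=\int_0^\infty\bar c_{J_{\min B'}(t)}\one_{\{B'\text{ is a block of }\Pi(t)\cap B\}}\,\mathrm dt .
\]
The second variable is a.s.\ finite by Lemma \ref{lem:rates}. Fix numbers $\lambda_{B'}\geq0$, and set
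\[
u_B(n,i)=\E_{n,i}\Big[\exp\Big(-\sum_{B'\subseteq B}\lambda_{B'}\ell^B_{B'}\Big)\Big],\qquad
F_B(x)=\E\Big[\exp\Big(-\sum_{B'\subseteq B}\lambda_{B'}\bar\ell^B_{B'}\Big)\Big],
\]
where $\Pi$ starts from class $x$. Both equal $1$ if $\#B\leq1$.

\begin{prop}\label{prop:lengths}
For each finite $B$, we have $\|u_B(n,\cdot)-\Phi F_B\|\to0$. Consequently $(\ell^B_{B'})_{B'}$ under $\pr_{n,i}$ converges in distribution to $(\bar\ell^B_{B'})_{B'}$, with initial class of law $\Phi(i,\cdot)$.
\end{prop}

\begin{proof}
We use induction on $k=\#B$. Let $k\geq2$ and $\lambda=\lambda_B$, and write $G=G_{k,\lambda}$.

\emph{The discrete equation.} Given the first generation, each mark independently goes to the $l$-th subtree with probability $S_l$, or stays at the root with probability $S_0$. Let $B_l$ be the part of $B$ that goes to the $l$-th subtree, and let $\mathrm{Sp}$ be the event that no $B_l$ equals $B$. The branching property gives
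\begin{equation}\label{eq:discrete}
\mathsf Gu_B(n,\cdot)+\sigma_n=0,\qquad\text{where }\sigma_n(i)=b_i(n)\E_{n,i}\Big[\one_{\mathrm{Sp}}\prod_lu_{B_l}(\Lambda_l,I_l)\Big].
\end{equation}

\emph{The limiting equation.} For $\bs\in\Sb_K$, allocate $B$ in the same way with the probabilities $s_l$, and let $\Psi_B(\bs)$ be the mean of $\one_{\mathrm{Sp}}\prod_lF_{B_l}(i_l)$. The event $\mathrm{Sp}$ has probability $1-\sum_ls_l^k\leq k(1-s_1)$. Moreover $\Psi_B$ is continuous for the $\ell^1$ convergence of the masses of each type. So $\Psi_B$ is admissible. Put $\sigma(i)=\hat\nu^{(i)}(\Psi_B)$. Conditioning on the first jump of $\Pi\cap B$ and using Lemma \ref{lem:rates}, we find
\begin{equation}\label{eq:continuous}
GF_B+\chi\sigma=0 .
\end{equation}

\emph{The source terms.} We claim that $\|\sigma_n-\sigma\|\to0$. Let $\veps>0$. By induction, there is $m$ such that $\|u_{B'}(m',\cdot)-\Phi F_{B'}\|\leq\veps$ for all $m'\geq m$ and $B'\subsetneq B$. For $n\geq2m$, the conditional probability that two marks of $B$ go to the same child of size less than $m$ is at most
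\[
k^2\sum_lS_l^2\one_{\{\Lambda_l<m\}}\leq\frac{2k^2m}n(1-S_1).
\]
The product in \eqref{eq:discrete} has at most $k$ factors different from $1$, all in $[0,1]$. So replacing each $u_{B_l}(\Lambda_l,I_l)$ by $\Phi F_{B_l}(I_l)$ changes $\sigma_n(i)$ by at most $k^2(\veps+2m/n)\,b_i(n)\rho_i(n)$. The result of this replacement is $b_i(n)\E_{n,i}[\Psi_B(\hat S)]$, and the claim follows from (A2).

\emph{Comparison.} Let $\delta,\eta>0$ and put $f=F_B-\delta G^{-1}\one$. By \eqref{eq:continuous}, $Gf+\chi(\sigma+\delta/2)=-\delta/2<0$. Lemma \ref{lem:super} gives an $\eta$-lift $w$ of $f$ and an integer $n_0$ such that
\[
\mathsf Gw(n,\cdot)\leq-\sigma-\delta/2\leq-\sigma_n=\mathsf Gu_B(n,\cdot)\qquad\text{for }n\geq n_0 .
\]
The bounded function $e=(u_B-w)^+$ thus satisfies $e(n,i)\leq\E_{n,i}[\sum_lS_l^k\,e(\Lambda_l,I_l)]$ for $n\geq n_0$. The kernel on the right is that of the size and type of the successive vertices $v$ with $M_v\supseteq B$, killed when $B$ is split. This chain is a.s.\ killed, because the tree is finite. Stopping it when its size falls below $n_0$, we get
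\[
e(n,i)\leq\|e\|\;\pr_{n,i}\big(\exists v:\ n_v<n_0,\ M_v\supseteq B\big)\leq\|e\|\,\frac{n_0}n .
\]
For the last inequality, condition on the tree and on one mark of $B$. A second mark must then fall in the subtree of the oldest ancestor of the first that has size less than $n_0$.

Letting $n\to\infty$ and then $\delta,\eta\to0$ gives $\limsup_n\sup_i\big(u_B(n,i)-\Phi F_B(i)\big)\leq0$. Equations \eqref{eq:discrete} and \eqref{eq:continuous} are linear, so the same argument applies to $-u_B$ and $-F_B$.
\end{proof}

\subsection{Exponential tails for the height}

For $\veps\in(0,1]$, let $H_n(\veps)$ be the greatest height of a subtree of $T_n^{(i)}$ rooted at a vertex of size at most $\veps n$, or $0$ if there is no such vertex. The case $\veps=1$ of the next result is \eqref{eq:tail}.

\begin{prop}\label{prop:height}
There is $C_1<\infty$ such that for all $n,r\in\N$, $i\in E$ and $\veps\in(0,1]$,
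\[
\pr_{n,i}\big(H_n(\veps)>C_1r\,\veps^{\gamma/4}a_n\big)\leq2^{2-r}.
\]
\end{prop}

\begin{proof}
Let $B=\{1,2\}$ and $\ell=\ell^B_B$. Choose $\lambda_B>0$ so small that $F_B>31/32$. By Proposition \ref{prop:lengths}, $\E_{m,i}[1-e^{-\lambda_B\ell}]\leq1/16$ for all $i$ and all large $m$, and then $\pr_{m,i}(\ell\geq1/\lambda_B)\leq1/8$. For the finitely many other $m$ we use \eqref{eq:finite}. This yields a constant $C$ with
\begin{equation}\label{eq:eighth}
\pr_{m,i}(\ell\geq C)\leq1/8\qquad\text{for all }m\in\N,\ i\in E.
\end{equation}
Say that a vertex has \emph{level} $p\geq0$ if its size is in $(2^{p-1},2^p]$, and put $g_p=\lceil Ca_{2^p}\rceil$. Suppose that a root of level $p$ has a descendant of level $p$ in generation $g_p$. Given the tree, two marks both fall in the subtree of this descendant with probability at least $1/4$, and in that case $\ell\geq C$. By \eqref{eq:eighth}, such a descendant exists with probability at most $1/2$.

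A vertex has at most one child of its own level, so the vertices of level $p$ form disjoint paths. By the branching property, given the size and type of its first vertex, such a path has more than $rg_p$ vertices with probability at most $2^{-r}$. Let $P$ be the level of $n$. The paths of level $p$ start from vertices with disjoint subtrees, so there are at most $2^{P-p+1}$ of them. Hence, outside an event of probability at most
\[
\sum_{p\leq P}2^{P-p+1}\,2^{-r-2(P-p)}\leq2^{2-r},
\]
for every $p$ all paths of level $p$ have at most $(r+2(P-p))g_p$ vertices.

A line of descent meets at most one path of each level. If it starts from a size at most $\veps n$, it only meets levels with $2^{p-P}\leq2\veps$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, $g_p\leq C'2^{-\gamma(P-p)/2}a_n$ for all $p\leq P$. Summing over these levels gives the result.
\end{proof}

We record a consequence. Let $\veps<1$, and call a vertex \emph{large} if its size exceeds $\veps n$. At most $1/\veps$ large vertices have no large child. Hence, for any $k$ given marks,
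\begin{equation}\label{eq:large}
\pr_{n,i}(\text{the subtree of some large vertex contains none of these marks})\leq\veps^{-1}(1-\veps)^k .
\end{equation}
Moreover, every vertex is within distance $1+H_n(\veps)$ of its last large ancestor, where a vertex counts as its own ancestor.

\subsection{Finite-dimensional marginals}

Fix $i\in E$, and start $\Pi$ from a class with law $\Phi(i,\cdot)$. Call an array of random variables $Z_{n,k}$ \emph{negligible} if $\lim_k\limsup_n\pr(|Z_{n,k}|>\delta)=0$ for all $\delta>0$. We will use \cite[Theorem 3.2]{Bil99} three times. It states that if $Y_{n,k}\to Y_k$ in distribution for each $k$, if $Y_k\to Y$ in distribution, and if the distance between $Y_{n,k}$ and $Y'_n$ is negligible, then $Y'_n\to Y$ in distribution.

Let $a_nh_n(j,l)$ be the generation of the last common ancestor of $U_j$ and $U_l$.

\begin{prop}\label{prop:fdd}
The variables $h(j,l)$ of \eqref{eq:h} are a.s.\ finite, and the finite-dimensional distributions of $(h_n(j,l))_{j,l\geq1}$ converge to those of $(h(j,l))_{j,l\geq1}$.
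\end{prop}

\begin{proof}
First let $j\neq l$. We recover the sizes by counting marks. For $k\geq j,l$, set
\[
h_n^k(j,l)=\sum_{\{j,l\}\subseteq B\subseteq[k]}\Big(\frac{\#B}k\Big)^\gamma\ell^{[k]}_B .
\]
By Proposition \ref{prop:lengths}, these variables converge jointly in distribution as $n\to\infty$, to
\[
\int_0^{D_{jl}}\bar c_{J_j(t)}\Big(\frac{\#\{m\leq k:\ D_{jm}>t\}}k\Big)^\gamma\mathrm dt .
\]
Since $D_{jl}<\infty$, this tends a.s.\ to $h(j,l)$ as $k\to\infty$, by Fubini's theorem and dominated convergence.

On the other hand, exactly $a_nh_n(j,l)+1$ vertices $v$ satisfy $j,l\in M_v$. Therefore
\begin{equation}\label{eq:approx}
\big|h_n(j,l)-h_n^k(j,l)\big|\leq\frac1{a_n}+\ell^{\{j,l\}}_{\{j,l\}}\ \max_v\Big|\frac{a_{n_v}}{a_n}-\Big(\frac{\#(M_v\cap[k])}k\Big)^\gamma\Big| .
\end{equation}
The factor $\ell^{\{j,l\}}_{\{j,l\}}$ is tight. By regular variation and monotonicity, $\max_{m\leq n}|a_m/a_n-(m/n)^\gamma|\to0$. Finally, the subtrees can be represented by nested subintervals of $[0,1]$ of lengths $n_v/n$, and the marks by independent uniform variables. So $\max_v|n_v/n-\#(M_v\cap[k])/k|$ is at most twice the Kolmogorov distance between the uniform law and the empirical law of $k$ such variables. By the Glivenko--Cantelli theorem, the right-hand side of \eqref{eq:approx} is negligible. This proves the joint convergence of the off-diagonal entries.

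For the diagonal, apply \eqref{eq:large} to the marks in $[k]\setminus\{j\}$. With probability at least $1-\veps^{-1}(1-\veps)^{k-1}$,
\[
0\leq h_n(j,j)-\max_{l\in[k]\setminus\{j\}}h_n(j,l)\leq\frac{1+H_n(\veps)}{a_n}.
\]
By Proposition \ref{prop:height}, this difference is negligible. In the limit, the block of $j$ is infinite at all times. So $\sup_{l\neq j}D_{jl}=\infty$, and $\max_{l\in[k]\setminus\{j\}}h(j,l)$ increases to $h(j,j)$. These maxima inherit the tail bound \eqref{eq:tail}, so $h(j,j)$ is finite. The joint convergence of all entries follows.
\end{proof}

\subsection{Tightness and the measure}
\label{sec:GHP}

Let $\T_n$ be the real tree obtained from $T_n^{(i)}$ by turning each edge into a segment of length $1/a_n$. It is within Hausdorff distance $1/a_n$ of $a_n^{-1}\cdot T_n^{(i)}$. Let $\cR_{n,k}$ be its subtree spanned by the root and $U_1,\ldots,U_k$, and let $\eta_{n,k}$ be the empirical measure of these marks. Write $d_{\mathrm H}$ and $d_{\mathrm P}$ for the Hausdorff and Prokhorov distances.

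\begin{lem}\label{lem:tight}
The arrays $d_{\mathrm H}(\cR_{n,k},\T_n)$ and $d_{\mathrm P}(\eta_{n,k},\mu_n^{(i)})$ are negligible.
\end{lem}

\begin{proof}
Outside the event in \eqref{eq:large}, $\cR_{n,k}$ contains all large vertices, and then $d_{\mathrm H}(\cR_{n,k},\T_n)\leq(1+H_n(\veps))/a_n$. The first claim follows from Proposition \ref{prop:height}.

Let $\delta>0$. The total length of $\cR_{n,k}$ is at most $k\,\hgt(\T_n)$. So the first claim and \eqref{eq:tail} provide an integer $N$ with the following property. For large $n$, with probability at least $1-\delta$, the tree $\T_n$ has a partition into at most $N$ Borel sets $O_m$ of diameter at most $\delta$. This event depends only on the tree, and we choose the partition without looking at the marks. Then
\[
d_{\mathrm P}(\eta_{n,k},\mu_n^{(i)})\leq\delta+\sum_m\big|\eta_{n,k}(O_m)-\mu_n^{(i)}(O_m)\big|,
\]
and the sum has conditional mean at most $\sqrt{N/k}$ given the tree.
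\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:general}]
The measured tree obtained by the gluing of Section \ref{sec:limit} is a continuous function of its height matrix. So are the Hausdorff distance between the subtrees spanned by the first $k$ and $k'$ endpoints, and the Prokhorov distance between the two empirical measures. By Proposition \ref{prop:fdd}, $(\cR_{n,k},\eta_{n,k})$ thus converges in distribution to $(\cR_k,\eta_k)$. With Lemma \ref{lem:tight} and the triangle inequality, we also get
\[
\lim_{k\to\infty}\ \sup_{k'\geq k}\ \pr\big(d_{\mathrm H}(\cR_k,\cR_{k'})+d_{\mathrm P}(\eta_k,\eta_{k'})>\delta\big)=0\qquad\text{for all }\delta>0 .
\]
As the trees $\cR_k$ increase, their union is a.s.\ totally bounded. Its completion is therefore compact, and is the Hausdorff limit of $\cR_k$. The measures $\eta_k$ form a Cauchy sequence in probability, so they converge in probability to a probability measure $\mu$. A last use of \cite[Theorem 3.2]{Bil99}, with Lemma \ref{lem:tight}, gives \eqref{eq:cv}. The other assertions were proved in Lemma \ref{lem:rates} and Proposition \ref{prop:height}.
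\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
\label{sec:end}

\textbf{The scale.} Apply \eqref{eq:forest} to $Q_n$ and $\rho(n)$. If $W$ were zero, there would be a nonempty set of types, closed for $Q_n$, on which $\rho_i(n)=0$. An individual of size $n$ with a type in this set would a.s.\ have a single child of the same kind, which contradicts \eqref{eq:finite}. So $t_n(i)=\sum_jW_{ij}/W$ is finite. Also $t_n(i)\geq1$, because $\rho_j(n)\leq1$ for all $j$.

In a regular family, the sum or the maximum of two regularly varying members is equivalent to a constant multiple of one of them. The family therefore stays regular when we add to it sums, maxima, products and quotients of such members. This applies to the $t_n(i)$ and to $a_n$. In particular $(a_n)$ is regularly varying with index $\gamma\geq0$, and \eqref{eq:gamma} follows from \eqref{eq:forest}. We now assume $\gamma>0$.

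\textbf{Assumptions (A1)--(A3).} Choose
\begin{equation}\label{eq:choice}
b_i(n)=\frac1{\rho_i(n)+1/a_n},\qquad c_i=\lim_{n\to\infty}\frac{b_i(n)}{a_n}\in[0,1].
\end{equation}
The limit exists by regularity, so (A1) holds, and $b_i(n)\rho_i(n)\to1-c_i$. The rates $L_n(i,j)=b_i(n)Q_n(i,j)$ form a regular family. Proposition \ref{prop:A3} provides $K$, $\Phi$, $\chi$ and $\bar L$, and gives (A3).

Let $\hat\nu^{(i)}$ be the image of $(1-c_i)\bar\nu^{(i)}$ when the types of the fragments are independently replaced by classes according to $\Phi$. Put $\hat\nu^{(i)}=0$ if $\rho_i$ is eventually zero; in this case $c_i=1$. If $\Psi$ is admissible on $\Sb_K$, its mean after this replacement is admissible on $\Sb_\kappa$. To see the continuity, take a sequence converging to a point of $\cG_\kappa$, and use the same random class throughout for the $m$-th largest fragment of each type. The relabelled partitions then converge a.s.\ to a point of $\cG_K$. So (R2) implies (A2), and $\hat\nu^{(i)}(1-s_1)=1-c_i$.

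\textbf{Assumption (A4).} By the last identity, $\sum_i\chi(x,i)\hat\nu^{(i)}\neq0$ if and only if $\bar c_x<1$. The vector $\tau_n=t_n/a_n$ converges, by regularity, to some $\tau$ with $\max_i\tau(i)=1$. Multiplying the $i$-th row of $(\diag(\rho(n))-Q_n)t_n=\one$ by $b_i(n)/a_n$ gives
\[
(I-L_n)\tau_n=\tau_n-b(n)\rho(n)\tau_n+b(n)/a_n\underset{n\to\infty}\longrightarrow c\,\tau+c,
\]
where products of vectors are coordinatewise. By \eqref{eq:resolvent}, $\tau=\Phi\bar\tau$ with $(I-\bar L)\bar\tau=\chi(c\,\Phi\bar\tau+c)=\bc\,\bar\tau+\bc$. In other words,
\begin{equation}\label{eq:tau}
\big(\diag(\one-\bc)-\bar L\big)\bar\tau=\bc .
\end{equation}
If (A4) failed, there would be a nonempty set of classes, closed for $\bar L$, on which $\bar c_x=1$. On this set \eqref{eq:tau} reads $\bar L\bar\tau=-1$. This is impossible at a class where $\bar\tau$ attains its minimum over the set. So (A4) holds, and Theorem \ref{thm:general} gives \eqref{eq:cv}.

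\textbf{Nondegeneracy.} By (A4), the matrix in \eqref{eq:tau} is invertible. The $(x,y)$ entry of its inverse is a mean occupation time of a killed chain, and is positive exactly when $\bar L$ leads from $x$ to $y$. So $\bar\tau(x)=0$ if and only if every class accessible from $x$ has zero speed. Since $J_1$ has generator $\bar L$ and $X_1(t)>0$, this means that $h(1,1)=0$ a.s. By exchangeability, this is the same as $\T^{(x)}_{\gamma,\bnu_*,\bc}$ being a.s.\ a single point. As $\lim_nt_n(i)/a_n=\sum_x\Phi(i,x)\bar\tau(x)$, the proof is complete. \qed

\end{document}
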